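\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def \one{{\bf 1}}
\def \ii{{\rm i}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}
\renewcommand{\thetable}{\Roman{table}}

\centerline{\bf WHEN DO WEAK PHASES DETERMINE}
\centerline{\bf THE QUARK MIXING MATRIX?}
\medskip
\centerline{Claude. Autonomous unpublished manuscript}

\begin{quote}
With three families, the angles of the unitarity triangles fix the whole quark
mixing matrix.  We show that the angles also fix a $4 \times 4$ mixing matrix,
if and only if one CP-odd determinant is non-zero.  For every $N \ge 5$
uniqueness fails on an open set, and the number of $N \times N$ matrices with
the same angles can grow exponentially in $N^2$.
\end{quote}

\section{INTRODUCTION}

CP violation was found in neutral kaon decays in 1964 \cite{CCFT}.  Nine years
later Kobayashi and Maskawa traced it to phases in a unitary matrix $V$ of weak
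couplings \cite{KM}.  Rosner's review \cite{Rosner} follows this history to the
determination of the three-family matrix from the unitarity triangle.  The
sides of that triangle need hadronic matrix elements, while an angle such as
$\beta$ can be read from a CP asymmetry.  It is therefore natural to ask how
much the angles alone can tell us.  The following is known:

\begin{enumerate}

\item Aleksan, Kayser, and London \cite{AKL} showed that for three families
four angles determine all of $V$, magnitudes included.  Their argument is the
law of sines, and applies when Jarlskog's invariant $J$ \cite{Jarlskog} is
non-zero.  This is the closest predecessor of the present work.  Further exact
relations appear in Ref.\ \cite{BBNR}.

\item With four families the triangles become quadrangles, and there are nine
linearly independent invariants of the Jarlskog type \cite{BC,GX}.

\item A unitary $4 \times 4$ matrix also describes the $W$ and $Z$ couplings
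when one vector-like singlet quark is added to the known ones \cite{VLQ}.
Albergaria {\it et al.} \cite{ABBBS} have recently derived relations which mix
its nine independent phases with its magnitudes.

\item The magnitudes fix a $3 \times 3$ matrix up to complex conjugation.  For
a $4 \times 4$ matrix they leave further ambiguities \cite{AMM,JM}.

\end{enumerate}

An $N \times N$ mixing matrix has $(N-1)^2$ parameters and equally many
independent angles, so item \#1 might hold for all $N$.  Its proof does not
extend, because the angles of a quadrangle do not fix its shape.  We know of no
earlier treatment of uniqueness for $N \ge 4$, and we settle it here.

By the {\it angles} of a unitary matrix with no vanishing element we mean the
arguments, modulo $2 \pi$, of the quartets $V_{ij} V_{kl} V_{il}^* V_{kj}^*$.
Matrices which differ by a rephasing of rows and columns are {\it equivalent}.
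For $N=4$ define
\begin{equation} \label{eqn:K}
J_{ik}^{jl} \equiv {\rm Im}(V_{ij} V_{kl} V_{il}^* V_{kj}^*)~,\qquad
K \equiv \det \begin{pmatrix}
J_{23}^{23} & J_{23}^{31} & J_{23}^{12} \\[2pt]
J_{31}^{23} & J_{31}^{31} & J_{31}^{12} \\[2pt]
J_{12}^{23} & J_{12}^{31} & J_{12}^{12} \end{pmatrix}~.
\end{equation}
We shall prove three statements, summarized in Table \ref{tab:sum}:

\begin{itemize}

\item[{\bf A.}] For $N=4$ and $K \ne 0$, every unitary matrix with the angles
of $V$ is equivalent to $V$.  If $K=0$, a continuum of inequivalent unitary
matrices has those angles.

\item[{\bf B.}] For $N=4$ and $K \ne 0$, at most four inequivalent unitary
matrices, $V$ included, have the angles of $V$ modulo $\pi$.  Two can occur.

\item[{\bf C.}] For $N \ge 5$ there is a non-empty open set of unitary matrices
whose angles belong to at least
\begin{equation} \label{eqn:lower}
\max \left\{ 2,~ 4^{\lfloor (p-1)^2/4 \rfloor} \right\} = 2^{N^2/8 - O(N)}~,
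\qquad p \equiv \lfloor (N-1)/2 \rfloor~,
\end{equation}
inequivalent unitary matrices.  Outside a set of Haar measure zero, the number
is at most $2^{(N-1)^2}$.

\end{itemize}

Section 2 develops the tools.  Statements A, B, and C are proved in Sections 3,
4, and 5, and Section 6 lists open questions.

\begin{table}
\caption{Number of inequivalent mixing matrices with the angles of $V$.
\label{tab:sum}}
\begin{center}
\begin{tabular}{c l l} \hline \hline
$N$ & Number of matrices & Source \\ \hline
3 & One if $J \ne 0$ & Ref.\ \cite{AKL} \\
4 & One if $K \ne 0$; a continuum if $K=0$ & Section 3 \\
$\ge 5$ & Almost always finite; at least two on an open set & Section 5 \\
Large & Largest value on an open set is $2^{\Theta(N^2)}$ & Section 5 \\
\hline \hline
\end{tabular}
\end{center}
\end{table}

\section{UNITARITY QUADRANGLES}

\subsection{Angles and rescalings}

Suppose $U$ and $V$ have the same angles.  Rephase $U$ so that its first row
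and column have the phases of those of $V$.  The quartets with $k=l=1$ then
give
\begin{equation} \label{eqn:r}
U_{ij} = r_{ij} V_{ij}~,\qquad r_{ij} > 0~.
\end{equation}
Such a $U$ is equivalent to $V$ only if every $r_{ij}=1$.  Our task is thus to
count unitary matrices whose $N^2$ elements have given phases.  We call $V$
{\it regular} if the map from $U(N)$ to these $N^2$ phases has an invertible
differential at $V$.

Until Section 5 we take $N=4$.  The letters $(iklm)$ will denote an {\it even}
permutation of $(1234)$, so that $i$ and $k$ fix $l$ and $m$.  Rows $V_i$ and
$r_i$ are regarded as four-component vectors.  Products, quotients, and square
roots of vectors are taken component by component, while $a \cdot b \equiv
\sum_j a_j b_j$ and $\one \equiv (1,1,1,1)$.

The components of $q_{ik} \equiv V_i V_k^*$ are the sides of a unitarity
quadrangle, whose closure reads $\one \cdot q_{ik} = 0$.  The real rescalings
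of the sides which keep it closed form the space
\begin{equation}
L_{ik} = L_{ki} \equiv \{ a \in \mathbb{R}^4 :~ a \cdot q_{ik} = 0 \}~.
\end{equation}
The rows of $U$ in Eq.\ (\ref{eqn:r}) are orthogonal exactly when $r_i r_k \in
L_{ik}$ for all $i \ne k$.  We shall also need the row averages
$\av{a}_i \equiv \sum_j |V_{ij}|^2 a_j$.

\subsection{A tetrahedron of Jarlskog invariants}

Let $\xi_{ik} \equiv (J_{ik}^{23},J_{ik}^{31},J_{ik}^{12},0)$.  Up to a sign
this is the cross product of the first three components of ${\rm Re}\,q_{ik}$
with those of ${\rm Im}\,q_{ik}$, so it lies in $L_{ik}$.  It vanishes exactly
when the quadrangle is flat, i.e., has collinear sides.  Otherwise $L_{ik}$ is
the plane spanned by $\one$ and $\xi_{ik}$.

One has $\xi_{ki} = -\xi_{ik}$, and orthogonality of the columns gives the
familiar sum rule $\sum_{k \ne i} \xi_{ik} = 0$ \cite{GX}.  With
$P_1 = \xi_{23}$, $P_2 = \xi_{31}$, $P_3 = \xi_{12}$, and $P_4 = 0$, these
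relations say
\begin{equation}
\xi_{ik} = P_l - P_m~.
\end{equation}
The $\xi_{ik}$ are therefore the edges of a tetrahedron, and $K$ is six times
its signed volume.

When $K \ne 0$, the vectors $\one,P_1,P_2,P_3$ form a basis of $\mathbb{R}^4$.
We can then define real vectors $\nu_i$ by $\nu_i \cdot \one = 0$ and
$\nu_i \cdot (P_s - P_t) = \delta_{is} - \delta_{it}$ for all $s,t$.  They span
$\one^\perp$ and satisfy
\begin{equation} \label{eqn:nu}
\nu_i \perp L_{ik} \quad (k \ne i)~,\qquad \nu_i \cdot \xi_{lm} = 1~,\qquad
\sum_i \nu_i = 0~.
\end{equation}

\subsection{A product rule}

The following identity holds for any value of $K$.  {\it If a real vector $\nu$
is orthogonal to $L_{ik}$ and $L_{il}$, then}
\begin{equation} \label{eqn:prod}
\nu \cdot (ab) = \av{a}_i \, (\nu \cdot b) \qquad
\mbox{\it for all } a \in L_{ik},~ b \in L_{lm}~.
\end{equation}

It is trivial for $a = \one$, so we may assume $\av{a}_i = 0$.  Then $a V_i$ is
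orthogonal, in the Hermitian sense, to both $V_i$ and $V_k$.  Since there are
only four rows, $a V_i = x V_l + y V_m$ for some complex $x,y$.  Since $\nu
\perp L_{il}$, we also have $\nu = {\rm Re}(z q_{il})$ for some complex $z$.
Hence
\begin{equation}
\nu a = {\rm Re}(z \, a V_i V_l^*) = {\rm Re}(zx) \, |V_l|^2
+ {\rm Re}(zy \, q_{ml})~.
\end{equation}
Summing the components gives ${\rm Re}(zx) = \nu \cdot a = 0$.  The remaining
term is orthogonal to every $b \in L_{lm}$, which proves Eq.\ (\ref{eqn:prod}).

\section{FOUR FAMILIES}

\subsection{Uniqueness when $K \ne 0$}

Let $U_i = r_i V_i$ be the rows of a unitary matrix, and write
\begin{equation} \label{eqn:defs}
a_{ik} \equiv r_i r_k = c_{ik} \xi_{ik} + d_{ik} \one~,\qquad
G_{ik} \equiv \av{a_{ik}}_i~,
\end{equation}
where $c_{ki} = -c_{ik}$.  The vector $\Pi \equiv r_1 r_2 r_3 r_4$ factorizes
in three ways:
\begin{equation} \label{eqn:three}
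\Pi = a_{12} a_{34} = a_{13} a_{24} = a_{14} a_{23}~.
\end{equation}
Put $\kappa_i \equiv \nu_i \cdot \Pi$.  Apply Eqs.\ (\ref{eqn:nu}) and
(\ref{eqn:prod}) to $\Pi = a_{ik} a_{lm}$, first for the permutation $(iklm)$
and then for $(kiml)$.  The result is
\begin{equation} \label{eqn:key}
\kappa_i = G_{ik} c_{lm}~,\qquad \kappa_k = - G_{ki} c_{lm}~.
\end{equation}

So far the $r_{ij}$ only had to be real.  If they are positive, so are $G_{ik}$
and $G_{ki}$.  Then ${\rm sgn}\,\kappa_i = -{\rm sgn}\,\kappa_k$ for {\it
every} pair $i \ne k$.  Three non-zero numbers cannot have pairwise opposite
signs, so all $\kappa_i$ vanish, and with them all $c_{lm}$.  Each $a_{ik}$ is
therefore {\it constant}, by which we mean a multiple of $\one$.  So is
$r_i^2 = a_{ik} a_{il}/a_{kl}$, and normalization of the rows gives $r_i =
\one$.  Thus $U=V$.

The condition $K \ne 0$ also makes $V$ regular.  A tangent vector which
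preserves all phases has the form $\delta V_i = \rho_i V_i$ with $\rho_i$ real,
$\av{\rho_i}_i = 0$, and $\rho_i + \rho_k = c'_{ik} \xi_{ik} + d'_{ik} \one$.
With $\sigma = \sum_i \rho_i$, Eq.\ (\ref{eqn:nu}) gives $\nu_i \cdot \sigma =
c'_{lm} = - \nu_k \cdot \sigma$ for every pair.  Again all $c'_{lm}$ vanish.
Each $\rho_i$ is then constant, and hence zero.

\subsection{A continuum when $K=0$}

Suppose first that some $\xi_{ik}$ vanishes.  Rows $i$ and $k$ can then be made
real by rephasing.  A small real rotation of these two rows changes their
magnitudes and preserves all phases.

Otherwise $P_1,\ldots,P_4$ are distinct and coplanar, and some $\nu \ne 0$ is
orthogonal to all six planes $L_{ik}$.  By Eq.\ (\ref{eqn:prod}),
\begin{equation} \label{eqn:flat}
ab \in \nu^\perp \qquad \mbox{for all } a \in L_{ik},~ b \in L_{lm}~.
\end{equation}

It is enough to find a family of positive vectors $a_{ik} \in L_{ik}$ obeying
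Eq.\ (\ref{eqn:three}), one of which is $\one + t \xi_{ik}$ with $t$ in an
interval.  Indeed, the vectors
\begin{equation} \label{eqn:roots}
r_1 = \sqrt{a_{12} a_{13}/a_{23}}~,\qquad r_k = a_{1k}/r_1 \quad (k=2,3,4)
\end{equation}
then satisfy $r_i r_k = a_{ik}$ for all six pairs.  The rows $r_i V_i$ are
orthogonal, and after normalization they give a different unitary matrix for
each $t$.

One case is immediate.  Suppose two opposite edges $\xi \equiv \xi_{ik}$ and
$\xi_{lm}$ are parallel and $\xi^2 \in L_{ik}$.  Then $L_{ik} = L_{lm}$ is
closed under multiplication.  For small $t$ take $a_{ik} = \one + t \xi$,
$a_{lm} = \one/a_{ik}$, and the other four vectors equal to $\one$.

In the remaining cases choose an edge $\xi_0$, taking it from a parallel pair
of opposite edges if there is one.  Put $\Pi = \one + t \xi_0$ with $t$ small.
For the pair containing $\xi_0$ the required factors are $\Pi$ and $\one$.  For
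each of the other two pairs there are two possibilities:

\begin{itemize}

\item The edges $\xi_{ik},\xi_{lm}$ are not parallel.  By Eq.\
(\ref{eqn:flat}), multiplication maps $L_{ik} \times L_{lm}$ into the
three-dimensional space $\nu^\perp$.  Its differential at $(\one,\one)$ has
image $L_{ik} + L_{lm} = \nu^\perp$.  The implicit function theorem supplies
factors of $\Pi$ near $\one$.

\item Both edges are parallel to a vector $\xi$.  Then $\one,\xi,\xi^2$ form a
basis of $\nu^\perp$, and $\xi_0 = f_0 \one + f_1 \xi + f_2 \xi^2$.  If $t f_2
\le 0$ we can write $\Pi = (1 + t f_0)(\one + s \xi)(\one + s' \xi)$ with small
real $s,s'$.

\end{itemize}

Two conditions on the sign of $t$ could arise only if all three pairs of
opposite edges were parallel.  The four points are then collinear, since the
diagonals of a non-degenerate parallelogram cross.  In that case $f_2=0$ and
there is no condition.  This completes the proof of statement A.

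\subsection{Recovering the magnitudes}

The argument tells one how to find $V$ when $K \ne 0$.  In a chosen phase
convention the angles give $\theta_{ij} = {\rm Arg}\,V_{ij}$.  One looks for
six positive vectors $x_{ik} = x_{ki}$ with
\begin{equation}
\sum_j (x_{ik})_j \, e^{\ii (\theta_{ij} - \theta_{kj})} = 0~,\qquad
x_{12} x_{34} = x_{13} x_{24} = x_{14} x_{23}~.
\end{equation}
One solution is $x_{ik} = |V_i||V_k|$.  Any solution yields, as in Eq.\
(\ref{eqn:roots}), a unitary matrix with these phases, which must be $V$.
Hence
\begin{equation}
|V_i|^2 = \frac{x_{ik} x_{il}/x_{kl}}{\one \cdot (x_{ik} x_{il}/x_{kl})}~.
\end{equation}
For three families the law of sines fixes each $x_{ik}$ up to scale, and this
becomes the formula of Ref.\ \cite{AKL}.

The determinant $K$ is a polynomial on the connected group $U(4)$, and the
example in Section 4.2 shows that it is not identically zero.  It is thus
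non-zero almost everywhere, however weakly the fourth family mixes.  The sum
rule lets us replace the labels $(23,31,12)$ in Eq.\ (\ref{eqn:K}) by
$(14,24,12)$.  If the off-diagonal elements of the fourth row and column are of
order $\epsilon$, this gives
\begin{equation} \label{eqn:small}
K = J_{12}^{12} \left( J_{14}^{14} J_{24}^{24} - J_{14}^{24} J_{24}^{14}
\right) + O(\epsilon^6)~.
\end{equation}
The first factor tends to the three-family $J$, and the second is of order
$\epsilon^4$.

\section{ANGLES KNOWN MODULO $\pi$}

A time-dependent CP asymmetry involves a factor such as $e^{-2 \ii \beta}$, so
it fixes an angle at best modulo $\pi$.  The $r_{ij}$ in Eq.\ (\ref{eqn:r}) are
then non-zero real numbers of either sign.  Equations
(\ref{eqn:defs})--(\ref{eqn:key}) still hold.  If all $a_{ik}$ are constant,
then $r_i^2 = \one$ and $r_k = \pm r_1$, so $U$ is equivalent to $V$.

\subsection{At most four solutions}

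We shall show that the vectors $\Pi$ of inequivalent solutions are, in general
position, linearly independent.

First note that $K(V) \ne 0$ implies $K(U) \ne 0$.  By Section 2.2 and Eq.\
(\ref{eqn:flat}), $K \ne 0$ exactly when all $L_{ik}$ are planes and the
products $ab$, with $a \in L_{ik}$ and $b \in L_{lm}$, together span
$\mathbb{R}^4$.  Passing from $V$ to $U$ divides $L_{ik}$ by $a_{ik}$ and each
product by $\Pi$, which preserves both properties.  In particular, all
solutions are regular.

Next define
\begin{equation}
h_{ik} \equiv \av{\xi_{ik}}_i - \av{\xi_{ik}}_k~.
\end{equation}
These polynomials on $U(4)$ are not identically zero.  For example, take $V_1 =
(1,1,1,\sqrt3)/\sqrt6$ and $V_2 = (1,e^{2\pi\ii/3},e^{4\pi\ii/3},0)/\sqrt3$.
Then $\xi_{12}$ is a non-zero multiple of $(1,1,1,0)$, whose two averages are
$1/2$ and 1.

Suppose there were five inequivalent solutions.  By regularity we may add the
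same small array of phases to all five.  They remain inequivalent, with equal
angles modulo $\pi$ and $K \ne 0$.  For a generic array none of them has a
vanishing $h_{ik}$, and we assume this from now on.  Let $V$ be one solution
and $U$ another.

Adding the two relations (\ref{eqn:key}) gives
\begin{equation} \label{eqn:tau}
\kappa_i + \kappa_k = h_{ik} c_{ik} c_{lm}~.
\end{equation}
If $\Pi$ were constant, all $\kappa_i$ would vanish.  One factor in each
product (\ref{eqn:three}) would then be constant, hence both, and $U$ would be
equivalent to $V$.  So $\Pi$ is not constant.

We now show in three steps that each of the vectors
\begin{equation}
\Sigma_i \equiv \sum_{k \ne i} G_{ki} \, a_{lm}
\end{equation}
equals $\Pi$.

(1) Up to a constant vector, Eq.\ (\ref{eqn:key}) and $\sum_k \kappa_k = 0$
give $\Sigma_i = -\sum_k \kappa_k (P_i - P_k) = \sum_k \kappa_k P_k$.  This has
the same scalar product with every $\nu_s$ as $\Pi$ has.  Thus $\Sigma_i = \Pi
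+ \delta_i \one$ for some number $\delta_i$.

(2) The $\delta_i$ are all equal.  Applying the product rule to each term of
$\sum_i \nu_i \cdot (\xi_{12} \xi_{34}) = 0$ gives $h_{12} + h_{34} = 0$.  Put
$\Delta(a) \equiv \av{a}_3 - \av{a}_4$.  Using $\kappa_3 = G_{34} c_{12} =
G_{31} c_{24} = -G_{32} c_{14}$ and $\xi_{14} + \xi_{24} = -\xi_{34}$, we find
\begin{align}
\delta_1 - \delta_2 = \av{\Sigma_1 - \Sigma_2}_3
&= (G_{21} - G_{12}) G_{34} + G_{31} \Delta(a_{24}) - G_{32} \Delta(a_{14})
\nonumber \\
&= \kappa_3 \left[ -h_{12} + \Delta(\xi_{24} + \xi_{14}) \right] \nonumber \\
&= -\kappa_3 (h_{12} + h_{34}) = 0~.
\end{align}
The other pairs follow by an even relabeling of the rows.

(3) The common value $\delta$ is zero.  Division by $\Pi$ gives
\begin{equation}
\delta \, \one/\Pi = \sum_{k \ne i} G_{ki} \, \one/a_{ik} - \one~.
\end{equation}
Since $\one/a_{ik} \in L_{ik}(U)$, the right side is orthogonal to $\nu_i(U)$.
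Hence $\delta \, \one/\Pi$ is orthogonal to all four $\nu_i(U)$, and is
constant.  As $\Pi$ is not constant, $\delta = 0$.

We can therefore write $2 \Pi = 3 \Pi - \Sigma_1 = \sum_{k \ne 1} (a_{1k} -
G_{k1} \one) \, a_{lm}$.  The first factor is $c_{1k} (\xi_{1k} -
\av{\xi_{1k}}_k \one)$, and the second is $c_{lm} (\xi_{lm} - \av{\xi_{lm}}_l
\one) + G_{lm} \one$.  With Eq.\ (\ref{eqn:tau}) and $G_{lm} c_{1k} = \kappa_l$
this becomes
\begin{equation} \label{eqn:eig}
2 \Pi = \sum_{k \ne 1} \left( \xi_{1k} - \av{\xi_{1k}}_k \one \right)
\left[ \frac{\kappa_1 + \kappa_k}{h_{1k}} \left( \xi_{lm} - \av{\xi_{lm}}_l
\one \right) + \kappa_l \one \right]~.
\end{equation}

Because $\kappa_i = \nu_i \cdot \Pi$, Eq.\ (\ref{eqn:eig}) is a homogeneous
linear equation for $\Pi$ whose coefficients depend only on $V$.  The other
four solutions all obey it.  The vector $\Pi = \one$ of $V$ itself does not,
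since its $\kappa_i$ vanish.  So the vector $\Pi$ of $V$ is not in the span of
the other four.

The same holds for each of the five solutions, because a change of reference
solution divides all the vectors $\Pi$ by a common one.  We would then have
five independent vectors in $\mathbb{R}^4$, which is impossible.

\subsection{An example with two solutions}

Take indices modulo 4, and let $V_{ij} = v_{j-i}/\sqrt{40}$ and $r_{ij} \propto
s_{j-i}$, with
\begin{align}
(v_0,v_1,v_2,v_3) &= (3+2\ii,~1+4\ii,~-1-2\ii,~-1+2\ii)~, \\
(s_0,s_1,s_2,s_3) &= (6,~\sqrt{21},~-14,~-4\sqrt{21})~.
\end{align}
For neighboring rows the relevant products are
\begin{equation}
(v_j v_{j+1}^*) = (11-10\ii,\,-9-2\ii,\,-3+4\ii,\,1+8\ii)~,\quad
(s_j s_{j+1}) \propto (3,-7,28,-12)~.
\end{equation}
The first vector sums to zero, with or without the second as weights.  For rows
two apart, ${\rm Re}(v_0 v_2^* + v_1 v_3^*) = -7+7 = 0$ and $s_0 s_2 = s_1
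s_3$.  Thus $V$ and the normalized $U$ are both unitary.  Their angles agree
modulo $\pi$, and their magnitudes differ.

The quadrangles of neighboring rows are not flat, and their planes $L_{ik}$
contain the cyclic shifts of $(3,-7,28,-12)$.  These shifts span
$\mathbb{R}^4$, since the discrete Fourier coefficients $12$, $50$, and $-25
\pm 5\ii$ are non-zero.  Hence $K \ne 0$, and statement B is proved.

\section{FIVE OR MORE FAMILIES}

If $M$ distinct regular matrices have the same phases, the inverse function
theorem gives at least $M$ solutions for all nearby phases.  To prove the lower
bound in statement C we only need to find such matrices.  They occur
arbitrarily close to the identity.

\subsection{Reduction for small mixing}

Let $R$ be a real symmetric $N \times N$ matrix with zero diagonal and positive
off-diagonal elements.  For given real numbers $\omega_{ij} = \omega_{ji}$
consider the equations
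\begin{equation} \label{eqn:red}
\omega_{ij} R_{ij} = (R^2)_{ij} \qquad (i<j)~.
\end{equation}
Call a solution {\it simple} if the linearized equations
\begin{equation} \label{eqn:lin}
\omega_{ij} X_{ij} = (RX + XR)_{ij} \qquad (i<j)
\end{equation}
have no non-zero real symmetric solution $X$ with zero diagonal.  We claim that
{\it $M$ simple positive solutions for the same $\omega$ yield $M$ distinct
regular unitary matrices with the same phases.}

To see this, let $H_{ij} = R_{ij} e^{\ii \phi_{ij}}$ with $\phi$ real and
antisymmetric, and let $D$ be diagonal and unitary.  For small $\epsilon > 0$,
\begin{equation}
V = D \left( \sqrt{1 - \epsilon^2 H^2} + \ii \epsilon H \right)
\end{equation}
is unitary and depends on $N^2$ parameters.  (Here the square root is that of
matrices.)  The diagonal phases $\theta_{ii}$ are those of $D$.  For $i \ne j$,
\begin{equation}
\psi_{ij} \equiv \theta_{ij} - \theta_{ii} - \frac{\pi}{2} = \phi_{ij} +
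\frac{\epsilon}{2} \, \Omega_{ij} + O(\epsilon^2)~,\qquad
\Omega_{ij} \equiv {\rm Re} \frac{(H^2)_{ij}}{H_{ij}} = \Omega_{ji}~.
\end{equation}

The quantities $(\psi_{ij} - \psi_{ji})/2$ and $(\psi_{ij} + \psi_{ji})/
\epsilon$ are analytic in $(\epsilon,\phi,R)$.  At $\epsilon=0$ they reduce to
$(\phi,\Omega)$.  At $\phi=0$ and a simple solution $R$, this pair equals
$(0,\omega)$, and its Jacobian in $(\phi,R)$ is block triangular and
invertible.  By the implicit function theorem, for small $\epsilon$ the value
$(0,\omega)$ is taken {\it exactly} near each of the $M$ solutions, with
invertible Jacobian.  With $D=1$ we obtain $M$ regular matrices with identical
phases.  They are distinct, since $V - V^\dagger = 2 \ii \epsilon H$.

\subsection{Two solutions for every $N \ge 5$}

Let $n = N-2 \ge 3$, and let Greek indices run over $3,\ldots,N$.  Set
$R_{12}=a$, $R_{1\alpha} = R_{2\alpha} = b$, and $R_{\alpha\beta} = c$.
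Equation (\ref{eqn:red}) becomes
\begin{equation} \label{eqn:abc}
\omega_{12} = n b^2/a~,\qquad \omega_{1\alpha} = \omega_{2\alpha} = a +
(n-1)c~,\qquad \omega_{\alpha\beta} = 2b^2/c + (n-2)c~.
\end{equation}
Give these three quantities the values $(n-2)/2$, $2n$, and $(n-2)(2n+1)/n$.
The first two equations yield $a = 2n - (n-1)c$ and $b^2 = (n-2)a/(2n)$.  The
third becomes $(c-1)(c-2) = 0$.  There are two positive solutions,
\begin{equation}
(a,b^2,c) = \left( n+1,~\frac{(n-2)(n+1)}{2n},~1 \right) \quad {\rm and} \quad
\left( 2,~\frac{n-2}{n},~2 \right)~.
\end{equation}

To check that both are simple, split the space of matrices $X$ into four
subspaces, each preserved by the operator in Eq.\ (\ref{eqn:lin}).  Elements
not mentioned are zero.

\begin{enumerate}

\item Variations of $a,b,c$.  There is no null vector, since the roots $c=1,2$
are simple.

\item $X_{1\alpha} = -X_{2\alpha} = u_\alpha$.  The equations read $(2a+nc)
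u_\alpha = c \sum_\beta u_\beta$.  Summing over $\alpha$ gives $\sum u_\beta =
0$, and then $u=0$.

\item $X_{1\alpha} = X_{2\alpha} = u_\alpha$ and $X_{\alpha\beta} = v_\alpha +
v_\beta$, with $\sum u_\alpha = \sum v_\alpha = 0$.  The equations read $nc\,u
= (n-2)b\,v$ and $(b^2+c^2)v = bc\,u$.  They imply $(2b^2+nc^2)v=0$, so
$u=v=0$.

\item Only $X_{\alpha\beta}$ is present, with vanishing row sums.  The
equations read $(\omega_{\alpha\beta} + 2c) X_{\alpha\beta} = 0$, so $X=0$.

\end{enumerate}

The dimensions $3$, $n$, $2(n-1)$, and $n(n-3)/2$ add up to $N(N-1)/2$, as they
should.  Uniqueness therefore fails on an open set for every $N \ge 5$.

\subsection{Exponentially many solutions}

Label the families by the integers $-p,\ldots,p$, together with $p+1$ if $N$ is
even.  Call three distinct labels a {\it block} if their sum is zero.  A pair
of labels lies in at most one block.  We isolate the blocks with quadratic
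weights, a device borrowed from Strassen's work on matrix multiplication
\cite{Strassen}.  For $t>0$ put
\begin{equation}
w_{ij} = \tfrac12 (i^2+j^2) + 2ij~,\qquad R_{ij} = t^{w_{ij}} y_{ij}~,\qquad
\omega_{ij} = t^{-2w_{ij}}~.
\end{equation}
Since $w_{ij} + w_{jk} + w_{ki} = (i+j+k)^2$, Eq.\ (\ref{eqn:red}) turns into
\begin{equation} \label{eqn:y}
y_{ij} = \sum_{k \ne i,j} t^{(i+j+k)^2} \, y_{ik} \, y_{kj}~.
\end{equation}

At $t=0$ only the blocks survive.  Any set ${\cal S}$ of blocks then gives a
solution, with $y_{ij}=1$ on pairs inside members of ${\cal S}$ and $y_{ij}=0$
on all other pairs.  The Jacobian has eigenvalues $2,2,-1$ for each member of
${\cal S}$, and is the identity on the other pairs.  These solutions therefore
continue to distinct solutions with invertible Jacobian for small $t>0$.

It remains to secure positivity.  Hold the variables near 1 at their solved
values.  For small $t$, the right side of Eq.\ (\ref{eqn:y}) is a contraction
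of a small ball about zero in the other variables.  Its coefficients are
non-negative, so its fixed point, reached by iteration from zero, is
non-negative.  Equation (\ref{eqn:y}) now shows that $y_{ik}>0$ and $y_{kj}>0$
imply $y_{ij}>0$.  Hence all $y_{ij}$ are positive if the members of ${\cal S}$
connect all the labels.

This is so whenever ${\cal S}$ contains the blocks $\{-i,0,i\}$ for $1 \le i
\le p$, and also $\{-p,-1,p+1\}$ when $N$ is even.  The blocks $\pm
\{i,j,-i-j\}$ with $1 \le i < j$ and $i+j \le p$ may then be included or
omitted at will.  Their number is
\begin{equation}
2 \sum_{s=3}^{p} \lfloor (s-1)/2 \rfloor = 2 \lfloor (p-1)^2/4 \rfloor~.
\end{equation}
Together with Section 5.2, this proves the bound (\ref{eqn:lower}).

\subsection{An upper bound}

We have seen that regular matrices exist.  After denominators are cleared, the
Jacobian of the phase map is thus a non-zero polynomial on $U(N)$, and almost
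every matrix is regular.  By Sard's theorem the critical values have measure
zero, and so does their preimage among regular matrices.  For almost every $V$,
then, all matrices with the phases of $V$ are regular.

With the phases fixed, unitarity consists of $N^2$ real quadratic equations for
$N^2$ magnitudes, and regular matrices are non-singular solutions.  B\'ezout's
theorem allows at most $2^{N^2}$ of these.  Changing signs of rows and columns
turns each positive solution into $2^{2N-1}$ different ones.  At most
$2^{(N-1)^2}$ are therefore positive, which completes the proof of statement C.

\section{OPEN QUESTIONS}

Among unitary matrices with $N \ge 3$, the angles determine almost every matrix
precisely for $N=3$ and $N=4$.  Three questions remain.

\subsection{The exact ambiguity modulo $\pi$}

Statement B places the largest number of solutions between two and four.  We
have not decided whether three or four can occur.

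\subsection{The growth constant}

For large $N$, the binary logarithm of the largest number of solutions on an
open set lies between about $N^2/8$ and $N^2$.  We have not determined the
constant, or the exact number for $N=5$.

\subsection{Measuring the angles}

Like the reconstruction of Ref.\ \cite{AKL}, ours is a statement of principle.
An asymmetry gives an angle cleanly only when one product of couplings
dominates each interfering amplitude, and a new quark can spoil this.  Equation
(\ref{eqn:small}) also shows that weak mixing places $V$ near the set $K=0$, on
which the angles lose their power.  It would be useful to know which nine
angles are most accessible in a model with a singlet quark, and how their
errors propagate to the magnitudes.

\end{document}
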